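\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\begin{center}
{\LARGE \bf Exact phase diagram of the $q$-deformed\\[2mm]
Kittel--Shore model for arbitrary spin}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
The Kittel--Shore magnet admits an integrable deformation based on $\mathfrak{su}_q(2)$. Its Curie temperature and finite-size behaviour have been described for spins $1/2$ and $1$ by numerical fits and approximations. In this paper, we determine them rigorously for every spin $j$ and every real deformation $q=e^{\eta/N}$. The ferromagnet has exactly one zero-field transition. It is continuous, with $T_C=j(j+1)/3$, up to a tricritical point at $\eta_c^2=9(2j^2+2j+1)/[5j^2(j+1)^2]$, and it is of first order beyond that point. For spin $1$, $\eta_c=3/2$. We obtain the exact first-order line and classify the transitions in a magnetic field. Below, at and above $\eta_c$, the specific-heat peak grows as $N^0$, $N^{1/3}$ and $N$, respectively. Its distance from $T_C$ is of order $N^{-1/3}$ below $\eta_c$ and $(\log N)/N$ above it, so the $1/N$ law used in earlier extrapolations fails on both sides. The proofs rest on a convexity property of the inverse Brillouin function, which we establish for all spins.
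\end{abstract}

\tableofcontents

\section{Introduction}

In the Kittel--Shore (KS) model~\cite{KS}, all pairs among $N$ spins share the same Heisenberg coupling. The energy depends only on the total spin, which makes the model a standard setting in which to follow the emergence of a phase transition as $N$ grows~\cite{BJ,vdS}. Its thermodynamic limit is rigorously understood for spin $1/2$~\cite{Toth,Penrose} and for arbitrary spin~\cite{BFU}.

A $U_q(\mathfrak{su}(2))$ deformation of the model was constructed by Ballesteros, Gutierrez-Sagredo, Mariscal and Relancio~\cite{BGMR}, who also estimated its Curie temperature for $j=1/2$. Mariscal and Relancio then studied the thermodynamics for $j=1/2$~\cite{MR1} and for $j=1$~\cite{MR2}. The last of these works is the closest to ours. With $q=e^{\eta/N}$, it finds numerically that $T_C$ stays near $2/3$ up to $\eta\approx1.5$, where the energy distribution becomes bimodal. It fits a polynomial to $T_C$ for $1.5<\eta<5$, and for larger $\eta$ it estimates $T_C$ by equating the weights of the two extreme levels. Its scaling exponents come from regressions, and the peak temperatures are extrapolated linearly in $1/N$.

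Our aim is to replace these fits and estimates by exact results, valid for all $j$. We prove that the threshold is a tricritical point, located at
\begin{equation}
\eta_c=\frac{3}{j(j+1)}\sqrt{\frac{2j^2+2j+1}{5}} .
\label{etac}
\end{equation}
This equals $2\sqrt2$ for $j=1/2$ and $3/2$ for $j=1$. We determine $T_C(\eta)$ on both sides of it and show that no other zero-field transition exists. The large-$\eta$ estimate of~\cite{MR2} turns out to be a strict lower bound, whose error we compute. We also find a line of field-induced transitions for $\eta>\eta_c$, and we derive the finite-size laws together with their amplitudes.

Several of our tools are classical. The variational formula for the free energy is obtained as in the undeformed case~\cite{BFU}. A Landau expansion then suggests a change of order, as in the magnetoelastic model of Bean and Rodbell~\cite{BR}. The critical limit laws are of the type found by Ellis and Newman~\cite{EN}, and the two-phase description of a rounded first-order transition follows~\cite{FP,BK}. However, a Landau expansion cannot exclude a distant minimum of the free energy, and this matters here because the interaction grows exponentially with the total spin. Concavity of the Brillouin function, which suffices for quadratic interactions~\cite{EMN}, does not exclude it either. The new ingredient is the higher-order convexity property~\eqref{key}, which controls all the minima for every spin.

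Section~\ref{sec:model} recalls the model and derives its free energy. Section~\ref{sec:ferro} contains the main results: the ferromagnetic phase diagram and its finite-size scaling. The antiferromagnet is treated in Section~\ref{sec:anti}, and conclusions are drawn in Section~\ref{sec:concl}. Two technical statements are proved in the appendices.

\section{The Kittel--Shore model and its \texorpdfstring{$q$}{q}-deformation}
\label{sec:model}

We first fix the notation and reduce the thermodynamic limit to a problem in one variable. Throughout, $k_B=\gamma=1$, $\beta=1/T$ and
\[
n=2j+1,\qquad \sigma^2=\frac{j(j+1)}{3}=\frac{n^2-1}{12}.
\]
The symbol $\sim$ means that a ratio tends to $1$, and $\asymp$ that it stays between two positive constants. Limits $N\to\infty$ are taken at fixed $j$ and $\eta$.

\subsection{Energy spectrum}

Up to a constant and the Zeeman term, the Hamiltonian of~\cite{BGMR} is proportional to the $N$-th coproduct of the Casimir operator of $\mathfrak{su}_q(2)$. With the extensive scalings $I\to I/N$ and $q=e^{\eta/N}$ of~\cite{BGMR,MR2}, its eigenvalues are
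\begin{equation}
E_{N,J,m}=-\frac{I}{2N}\big([J]_q[J+1]_q-N[j]_q[j+1]_q\big)-hm,
\qquad [J]_q=\frac{q^{J/2}-q^{-J/2}}{q^{1/2}-q^{-1/2}} .
\label{spectrum}
\end{equation}
Here $J=Nj,Nj-1,\dots\ge0$ and $m=-J,\dots,J$. Each pair $(J,m)$ has the undeformed multiplicity $d_{N,J}=\Omega(N,J)-\Omega(N,J+1)$, where $\Omega(N,J)$ is the coefficient of $e^{Jt}$ in $(e^{-jt}+\dots+e^{jt})^N$. By symmetry, we take $\eta\ge0$ and $h\ge0$.

We introduce
\begin{equation}
x_J=\frac{J+1/2}{N},\qquad u(x)=\frac{\cosh\eta x-1}{\eta^2},\qquad
c_N=\left(\frac{\eta/2N}{\sinh(\eta/2N)}\right)^2=1+O(N^{-2}).
\end{equation}
For $\eta=0$, these are understood as $u=x^2/2$ and $c_N=1$. The product formula for hyperbolic sines turns~\eqref{spectrum} into $-INc_Nu(x_J)-hm$, plus a constant of order one that we drop. Therefore,
\begin{equation}
Z_N=\sum_J d_{N,J}\,e^{N\beta Ic_Nu(x_J)}\sum_{m=-J}^{J}e^{\beta hm}.
\label{Z}
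\end{equation}
At $h=0$, the specific heat and susceptibility per spin are
\begin{equation}
C_V=N\beta^2I^2c_N^2\Var u(x_J),\qquad
\chi=\frac{\beta\langle J(J+1)\rangle}{3N}=\frac{\beta N}{3}\Big(\langle x_J^2\rangle-\frac1{4N^2}\Big).
\label{response}
\end{equation}

\subsection{Multiplicities and free energy}

Let $\Lambda(t)=\log\sum_{m=-j}^je^{tm}$. Up to normalisation, $\Lambda'$ is the Brillouin function. We denote its inverse by $\lambda:(-j,j)\to\mathbb R$, and define
\begin{equation}
D(x)=\int_0^x\lambda(x')\,dx'=x\lambda(x)-\Lambda(\lambda(x))+\log n .
\end{equation}
As $x\to j$, both $\lambda$ and $\lambda'$ diverge, while $D\to D(j)=\log n$. For spin $1$,
\begin{equation}
\lambda(x)=\log\frac{x+\sqrt{4-3x^2}}{2(1-x)},\qquad
D(x)=x\lambda(x)-\log\frac{1+2\cosh\lambda(x)}{3}.
\label{spin1}
\end{equation}

The multiplicities satisfy (see Appendix~\ref{app:mult})
\begin{equation}
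d_{N,J}\le n^Ne^{-ND(J/N)},\qquad
d_{N,J}=2n^N\sinh\frac{\lambda(x_J)}2\sqrt{\frac{\lambda'(x_J)}{2\pi N}}\;e^{-ND(x_J)}\big(1+O(N^{-1/2})\big).
\label{mult}
\end{equation}
The bound holds for all $J$, and the asymptotic formula is uniform in $x_J\le\bar x$ for any fixed $\bar x<j$.

The outer sum in~\eqref{Z} has $O(N)$ terms, and the inner one lies between $e^{\beta hJ}$ and $(2J+1)e^{\beta hJ}$. The first relation in~\eqref{mult} bounds $Z_N$ from above. The second, applied to a single term, bounds it from below. Together they give
\begin{equation}
F=-\lim_{N\to\infty}\frac TN\log Z_N=-T\log n+\min_{0\le x\le j}f(x),\qquad
f(x)=TD(x)-Iu(x)-hx .
\label{F}
\end{equation}
Since $\log Z_N$ is convex in $(\beta,\beta h)$, first derivatives pass to the limit whenever the minimiser $x$ is unique. The limiting interaction energy per spin is then $-Iu(x)$, and for $h>0$ the magnetisation is $M=x$. At $h=0$, $x$ is the spontaneous magnetisation.

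\section{The ferromagnetic case}
\label{sec:ferro}

We now set $I=1$. After describing the minima of $f$, we deduce the phase diagram and then turn to finite systems.

\subsection{Thermodynamic limit}

The Taylor expansion of $\Lambda'$ is $\sigma^2t+\kappa_4t^3/6+\kappa_6t^5/120+\dots$, with $\kappa_4=-(n^4-1)/120$ and $\kappa_6=(n^6-1)/252$. Inverting it gives
\begin{equation}
\sigma^2\lambda(x)=x+\frac{\eta_c^2}{6}x^3+\frac{\eta_c^4+\nu}{120}x^5+O(x^7),
\label{series}
\end{equation}
where $\eta_c^2=-\kappa_4/\sigma^6$ agrees with~\eqref{etac}, and
\begin{equation}
\nu=\frac{9\kappa_4^2-\sigma^2\kappa_6}{\sigma^{12}}
=\frac{(n^2-1)^2}{\sigma^{12}}\left(\frac{(n^2+1)^2}{1600}-\frac{n^4+n^2+1}{3024}\right)>0 .
\end{equation}
For spin $1$, $\nu=189/8$. We write $\epsilon=\eta^2-\eta_c^2$.

The global information that we need is proved in Appendix~\ref{app:convex}. For every spin, on the whole interval $[0,j)$,
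\begin{equation}
\frac{\lambda'''}{\lambda'}\ \text{ is strictly increasing},
\qquad\text{and}\qquad
\lambda''\ge\sigma^2\eta_c^2\,\lambda\lambda' .
\label{key}
\end{equation}
By~\eqref{series}, the ratio $\lambda'''/\lambda'$ starts at $\eta_c^2$. The second statement makes $\lambda$ convex, so that $\lambda\ge x/\sigma^2$ and $D\ge x^2/2\sigma^2$.

Consider the three ratios
\begin{equation}
\Theta_0=\frac uD,\qquad \Theta_1=\frac{u'}{\lambda},\qquad \Theta_2=\frac{u''}{\lambda'} .
\end{equation}
All of them equal $\sigma^2$ at $x=0$, and the last two vanish as $x\to j$. They determine the shape of $f$, because
\begin{equation}
f=D\,(T-\Theta_0)-hx,\qquad f'=\lambda\,(T-\Theta_1)-h,\qquad f''=\lambda'\,(T-\Theta_2).
\label{shape}
\end{equation}
We claim the following.
\begin{itemize}
\item[(a)] If $\eta\le\eta_c$, each $\Theta_i'$ is negative on $(0,j)$.
\item[(b)] If $\eta>\eta_c$, each $\Theta_i'$ has exactly one zero $x_i$ in $(0,j)$, where it changes from positive to negative. Moreover, $x_2<x_1<x_0$.
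\end{itemize}

To prove this, write $\Theta_2'=W/\lambda'^2$ with $W=u'''\lambda'-u''\lambda''$. Since $u''''=\eta^2u''$,
\[
W(0)=0,\qquad W'=u''\lambda'\Big(\eta^2-\frac{\lambda'''}{\lambda'}\Big).
\]
For $\eta\le\eta_c$, property~\eqref{key} gives $W<0$ on $(0,j)$. For $\eta>\eta_c$, $W'$ is initially positive and changes sign at most once. As $\Theta_2\to0$, $W$ must become negative, so it has exactly one zero $x_2>0$.

Next, for $i=1,0$, put $K_i=D^{(i)}\Theta_{i+1}-u^{(i)}$. Direct differentiation gives
\[
K_i(0)=0,\qquad K_i'=D^{(i)}\Theta_{i+1}',\qquad
\Theta_i'=\frac{D^{(i+1)}}{(D^{(i)})^2}K_i .
\]
If $\Theta_{i+1}'<0$ throughout, then $K_i<0$, which proves (a). In case (b), $K_i$ rises until $x_{i+1}$ and falls afterwards. The function $K_1$ must become negative because $\Theta_1\to0$, and $K_0$ tends to $-u(j)<0$. Each therefore has one zero $x_i>x_{i+1}$, which proves (b). Note that $\Theta_{i+1}=\Theta_i$ at $x_i$, and $\Theta_{i+1}<\Theta_i$ beyond it.

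\subsection{Curie temperature}

At $h=0$, the model has exactly one phase transition, at
\begin{equation}
T_C(\eta)=
\begin{cases}
\dfrac{j(j+1)}{3}, & \eta\le\eta_c,\\[3mm]
\dfrac{\cosh\eta x_0-1}{\eta^2D(x_0)}, & \eta>\eta_c,
\end{cases}
\label{TC}
\end{equation}
where $x_0$ is the unique solution in $(0,j)$ of
\begin{equation}
\lambda(x_0)\tanh\frac{\eta x_0}{2}=\eta D(x_0).
\label{x0}
\end{equation}
For $\eta\le\eta_c$, the transition is continuous. For $\eta>\eta_c$, it is of first order, with magnetisation jump $x_0$ and latent heat $L=u(x_0)$.

Indeed, by (a) and (b), the right-hand side of~\eqref{TC} is $\max\Theta_0$, and~\eqref{x0} is the equation $\Theta_0=\Theta_1$. For $T>T_C$, Eq.~\eqref{shape} shows that $x=0$ is the only minimiser, so $F=-T\log n$. For $T<T_C$, the minimum of $f$ is negative. It is attained in $(0,j)$, because $f'\to+\infty$ at $j$. At such a point $f'$ passes from negative to positive. The minimiser is thus the unique solution $x_*(T)$ of
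\begin{equation}
\Theta_1(x_*)=T
\end{equation}
on the decreasing branch of $\Theta_1$, and it is analytic in $T$. As $T\uparrow T_C$, it tends to $0$ in case (a) and to $x_0$ in case (b). This proves the statement.

From~\eqref{series}, $\Theta_1/\sigma^2=1+\epsilon x^2/6-(\nu+O(\epsilon))x^4/120+O(x^6)$. Consequently, as $T\uparrow T_C$,
\begin{equation}
x_*\sim\Big(\frac{6(1-T/T_C)}{|\epsilon|}\Big)^{1/2}\quad(\eta<\eta_c),\qquad
x_*\sim\Big(\frac{120(1-T/T_C)}{\nu}\Big)^{1/4}\quad(\eta=\eta_c).
\end{equation}
The exponent $1/4$ is that of a mean-field tricritical point.

For $\eta>\eta_c$, $T_C$ increases strictly with $\eta$, because $u(x)$ does so for every $x>0$. To describe the start of this line, we expand $\Theta_0/\sigma^2=1+\epsilon x^2/12-(\nu+O(\epsilon))x^4/360+O(x^6)$. The implicit function theorem in the variable $x^2$ produces a small critical point, which by (b) is $x_0$. Hence
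\begin{equation}
x_0^2=\frac{15\epsilon}{\nu}+O(\epsilon^2),\qquad
T_C=\sigma^2\Big(1+\frac{5\epsilon^2}{8\nu}+O(\epsilon^3)\Big)\qquad(\eta\downarrow\eta_c).
\end{equation}
For spin $1$, this reads $T_C=\frac23+\frac{10}{63}(\eta-\frac32)^2+O((\eta-\frac32)^3)$. The full curve, which replaces the polynomial fit of~\cite{MR2}, is given by~\eqref{spin1}, \eqref{TC} and~\eqref{x0}.

The large-deformation estimate of~\cite{MR2} is the spin-$1$ value of $\Theta_0(j)=u(j)/\log n$. By (a) and (b), it lies strictly below $T_C$ for every $\eta$. Its error is given by
\begin{equation}
T_C=\frac{\cosh\eta j-1}{\eta^2\log n}\left(1+\frac{1+o(1)}{n^{\eta}\log n}\right)\qquad(\eta\to\infty).
\label{large}
\end{equation}
To see this, note that $u\le\frac12x^2\cosh\eta x$ and $D\ge x^2/2\sigma^2$. They imply $\sigma^2\cosh\eta x_0\ge T_C\ge u(j)/\log n$, so $x_0\to j$. By~\eqref{x0}, $t=\lambda(x_0)\sim\eta\log n$. The expansion of $\Lambda$ in powers of $e^{-t}$ starts as $jt+e^{-t}$, and gives
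\[
j-x_0=e^{-t}+O(e^{-2t}),\qquad D(x_0)=\log n-(t+1)e^{-t}+O(te^{-2t}).
\]
Returning to~\eqref{x0}, we get $t=\eta\log n+o(1)$. Therefore,
\[
\frac{u(x_0)}{u(j)}=1-(\eta+o(1))e^{-t},\qquad
\frac{\log n}{D(x_0)}=1+\Big(\eta+\frac1{\log n}+o(1)\Big)e^{-t},
\]
and the product of these two expressions yields~\eqref{large}.

The same method gives the Curie temperature for $q=e^{i\theta/N}$, with $\theta>0$ and $q$ not a root of unity. This regime was studied for small spin-$1/2$ clusters in~\cite{MR1} and left open in~\cite{MR2}. Equations~\eqref{Z} and~\eqref{F} hold with $u=(1-\cos\theta x)/\theta^2\le x^2/2$, so $\max\Theta_0=\sigma^2$. No minimiser exceeds $\pi/\theta$, since $u$ is maximal there and $D$ increases. Below $\pi/\theta$, $\Theta_1=\frac{\sin\theta x}{\theta x}\cdot\frac{x}{\lambda}$ has a negative derivative. Thus, for every $\theta$, there is a single zero-field transition. It is continuous and occurs at $T_C=j(j+1)/3$.

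\subsection{Phase transitions in a magnetic field}

We return to real $q$ and take $h>0$. For $\eta\le\eta_c$, the magnetisation is analytic in $(T,h)$. For $\eta>\eta_c$, define $T_E=\Theta_2(x_2)$, which exceeds $T_C$ by (b). Then each isotherm with $T_C<T<T_E$ has exactly one jump, at a field $h_*(T)>0$, and all other isotherms are continuous.

These facts follow from~\eqref{shape}. In case (a), $f'$ starts at $-h$ and either increases throughout or first decreases and then increases. It therefore has a single zero, at which $f''>0$. In case (b), there are three ranges of temperature.
\begin{itemize}
\item For $T\le T_C$, a positive field can only move the minimiser to the right of $x_*(T)\ge x_0$, where we set $x_*(T_C)=x_0$. In that region $\Theta_2<\Theta_1\le T$, so $f$ is strictly convex and the minimiser is unique.
\item For $T\ge T_E$, $f$ is strictly convex on $[0,j]$.
\item For $T_C<T<T_E$, the function $TD-u$ is strictly concave on one interval and strictly convex on either side of it. Its convex envelope thus contains exactly one straight segment. The slope $h_*(T)$ of this segment is positive, because $x=0$ is the only zero-field minimiser.
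\end{itemize}
As $T\uparrow T_E$, the segment shrinks to the point $x_2$. The line of jumps therefore ends at a critical point, with field $h_E=T_E\lambda(x_2)-u'(x_2)=K_1(x_2)>0$.

\subsection{Finite-size scaling analysis}

Let $h=0$, and let $T$ range over a fixed compact interval of $(0,\infty)$ with $T_C$ in its interior. We denote by $T_{\max}(N)$ any point of this interval at which $C_V$ attains its maximum $C_V^{\max}$. Table~\ref{tab} lists the laws that we shall prove.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{cccc}
\hline
 & $T_{\max}-T_C$ & $C_V^{\max}$ & $\chi(T_{\max})$\\
\hline
$\eta<\eta_c$ & $\sim-\sigma^4\Big(\dfrac{2a}{bN}\Big)^{1/3}$ & $\to\dfrac{3}{\sigma^2|\epsilon|}$ & $\sim\dfrac{2}{|\epsilon|}\Big(\dfrac{2a}{b}\Big)^{1/3}N^{2/3}$\\
$\eta=\eta_c$ & $O(N^{-2/3})$ & $\sim\dfrac{\max V_3}{\sigma^4a^{2/3}}\,N^{1/3}$ & $\asymp N^{2/3}$\\
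$\eta>\eta_c$ & $\dfrac{T_C^2}{L}\,\dfrac{\log(BN)+o(1)}{N}$ & $\sim\dfrac{L^2}{4T_C^2}\,N$ & $\sim\dfrac{x_0^2}{6T_C}\,N$\\[2mm]
\hline
\end{tabular}
\caption{Finite-size laws for arbitrary spin. The constants $B$, $a$, $b$ are defined in~\eqref{B}, \eqref{a}, \eqref{b}, and the function $V_3$ just before~\eqref{window}.}
\label{tab}
\end{table}

Since $f'\to+\infty$ at $j$, uniformly in $T$, we can fix $\bar x<j$ so that the levels with $x_J>\bar x$ have exponentially small probability. We discard them. By~\eqref{mult}, each remaining $J$ contributes to $n^{-N}Z_N$ the weight
\begin{equation}
\sqrt N A(x_J)\,e^{N[\beta u(x_J)-D(x_J)]}\big(1+O(N^{-1/2})\big),\qquad
A(x)=4x\sinh\frac\lambda2\sqrt{\frac{\lambda'}{2\pi}} .
\label{weights}
\end{equation}
The function $A$ is even and analytic, and $A\sim2x^2/(\sqrt{2\pi}\sigma^3)$ at the origin. The error factor in~\eqref{weights} changes variances, and means of positive quantities, by a relative amount $O(N^{-1/2})$. We examine arbitrary sequences of temperatures, passing to subsequences when needed, and write $\beta_C=1/T_C$.

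\subsubsection{First-order transition}

Let $\eta>\eta_c$. If $T$ tends to a value other than $T_C$, then $x_J$ concentrates at one point and $C_V=o(N)$.

If $T\to T_C$, the weights concentrate near $0$ and near $x_*(T)$. The latter continues analytically through $T_C$ because $x_0>x_1$. Both maxima of the exponent are nondegenerate, since $T_C>\sigma^2$ and $T_C>\Theta_2(x_0)$. Their widths are of order $N^{-1/2}$, while the spacing of the $x_J$ is $1/N$. Laplace's method therefore gives the total weights of the two peaks, up to factors $1+o(1)$, as
\[
(1-\beta\sigma^2)^{-3/2}\qquad\text{and}\qquad
\frac{4Nx_*\sinh(\lambda(x_*)/2)}{\sqrt{1-\beta\Theta_2(x_*)}}\,e^{N\psi(\beta)} .
\]
Here $\psi(\beta)=\beta u(x_*)-D(x_*)=L(\beta-\beta_C)+O((\beta-\beta_C)^2)$. The probability $P$ of the ordered peak thus satisfies
\begin{equation}
\frac{P}{1-P}\sim BNe^{N\psi(\beta)},\qquad
B=4x_0\sinh\frac{\lambda(x_0)}2\;\frac{(1-\sigma^2/T_C)^{3/2}}{(1-\Theta_2(x_0)/T_C)^{1/2}} .
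\label{B}
\end{equation}
By~\eqref{response},
\[
\frac{C_V}{N}=\beta_C^2L^2P(1-P)+o(1),\qquad \frac{\chi}{N}=\frac{\beta_Cx_0^2}{3}P+o(1).
\]
The value $P=1/2$ is attainable, so the maximum of $C_V$ requires $P\to1/2$. This means $N\psi(\beta)=-\log(BN)+o(1)$, which proves the last row of Table~\ref{tab}. The logarithm comes from the degeneracy $2J+1\asymp N$ of the ordered multiplets.

\subsubsection{Continuous transition and tricritical point}

Let $\eta\le\eta_c$ and $\delta=\beta-\beta_C$. We use $U=u(x)$ as the variable and define $\Phi(U)=D(x)-\beta_CU$, so that the exponent in~\eqref{weights} is $N[\delta U-\Phi(U)]$. Because $u$ and $D$ are even, $\Phi$ is analytic also at $U=0$. Moreover, $\Phi'=1/\Theta_1-\beta_C$, and (a) gives $\Phi''>0$ for $U>0$. By~\eqref{series}, $\Phi=aU^k(1+O(U))$, where
\begin{equation}
k=2,\quad a=\frac{|\epsilon|}{6\sigma^2}\quad(\eta<\eta_c);\qquad\qquad
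k=3,\quad a=\frac{\nu}{90\sigma^2}\quad(\eta=\eta_c).
\label{a}
\end{equation}
Likewise, $A\,dx=U^{1/2}\tilde A(U)\,dU$ with $\tilde A$ analytic and positive. Set $\ell=(aN)^{-1/k}$, $Y=U/\ell$ and $y=N\ell\delta$. There are three regimes.

\emph{(i) $y$ has a finite limit.} We have $\Phi\asymp U^k$ and $A\asymp U$. Dominated convergence of Riemann sums shows that $Y$ converges, with all its moments, to the law with density proportional to $Y^{1/2}e^{yY-Y^k}$ on $(0,\infty)$. Denoting its mean by $\langle Y\rangle_y$ and its variance by $V_k(y)$, we obtain
\begin{equation}
C_V\sim\beta_C^2N\ell^2\,V_k(y),\qquad \chi\sim\tfrac23\beta_CN\ell\,\langle Y\rangle_y .
\label{window}
\end{equation}
In particular, $\chi(T_C)$ grows as $N^{1/2}$ for $\eta<\eta_c$ and as $N^{2/3}$ at $\eta_c$.

\emph{(ii) $y\to-\infty$.} The moment $\langle U^2\rangle$ increases with $\beta$. Hence $\limsup\Var Y\le\langle Y^2\rangle_{y'}$ for every fixed $y'$. Letting $y'\to-\infty$ gives $C_V=o(N\ell^2)$.

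\emph{(iii) $y\to+\infty$.} Let $U_*=u(x_*)$, so that $\Phi'(U_*)=\delta$. Define
\[
s=\big(N\Phi''(U_*)\big)^{-1/2},\quad \rho=\frac{s}{U_*},\quad \xi=\frac{U-U_*}{s},\quad
\Psi(\xi)=N[\Phi(U)-\Phi(U_*)-\delta(U-U_*)].
\]
Then $\rho^{-2}\asymp NU_*^k\asymp y^{k/(k-1)}\to\infty$. The function $\Psi$ is convex, with $\Psi(0)=\Psi'(0)=0$, and $\Psi''=\Phi''(U_*(1+\rho\xi))/\Phi''(U_*)\to1$ locally uniformly. It follows that $\Psi\ge|\xi|/2-1$ for large $N$.

For $r=0,1,2$, the total variation of $\xi^rAe^{-\Psi}$ is $O(A(x_*))$, whereas $\int Ae^{-\Psi}dx\asymp A(x_*)s/u'(x_*)$. Replacing the sums over $J$ by integrals thus changes the first two moments of $\xi$ by $O(1/Ns)=O(N^{-1/2})$. The resulting density is proportional to $(1+\rho\xi)^{1/2}\tilde A(U_*+s\xi)e^{-\Psi(\xi)}$. By dominated convergence, $\langle\xi\rangle\to0$ and $\Var\xi\to1$, and so
\begin{equation}
C_V\sim C_\infty(\beta):=\frac{\beta^2}{\Phi''(U_*)},\qquad \langle U\rangle\sim U_* .
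\label{bulk}
\end{equation}

For $k=3$, we have $C_\infty\asymp1/U_*=o(N^{1/3})$ in regime (iii). The maximum is therefore attained in regime (i), and~\eqref{window} gives the second row of Table~\ref{tab}.

For $k=2$, the maximum lies outside regime (i). Put $C_0=\beta_C^2/2a=3/(\sigma^2|\epsilon|)$, which is the limit of $C_\infty$ as $\delta\downarrow0$. Integration by parts in the limiting law gives $\Cov(Y,\,2Y-1/(2Y))=1$, that is,
\[
2V_2(y)=1+\tfrac12\Cov(Y,1/Y)<1 .
\]
Thus, the limit of $C_V$ is strictly smaller than $C_0$ in regimes (i) and (ii).

The same is true in regime (iii) when $\delta$ has a positive limit. At $x=x_*$ we have $\beta=\lambda/u'$, and hence
\[
\frac1{C_\infty}=\frac{x\lambda'-\lambda}{x\lambda^2}-\frac{\eta x\coth\eta x-1}{x\lambda}.
\]
The subtracted term is at most $\sigma^2\eta^2/3$, because $\lambda\ge x/\sigma^2$. For the first term, the second part of~\eqref{key} gives
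\[
(x\lambda'-\lambda)'\ge\sigma^2\eta_c^2\,x\lambda\lambda'
=\frac{\sigma^2\eta_c^2}{3}\big[(x\lambda^2)'+\lambda(x\lambda'-\lambda)\big].
\]
After integration, we find
\[
\frac1{C_\infty}\ge\frac1{C_0}+\frac{\sigma^2\eta_c^2}{3x_*\lambda(x_*)^2}\int_0^{x_*}\lambda\,(x\lambda'-\lambda)\,dx .
\]
The last term is positive, so $C_\infty<C_0$. For small $\delta$ it is of exact order $x_*^2\asymp\delta$. Therefore $C_\infty=C_0(1-b\delta+O(\delta^2))$ with $b>0$. Expanding~\eqref{bulk} gives
\begin{equation}
b=\frac{\Phi'''(0)}{\Phi''(0)^2}-2\sigma^2
=\sigma^2\left(\frac{3[\nu+\epsilon(4\eta^2-\eta_c^2)]}{5\epsilon^2}-2\right).
\label{b}
\end{equation}

The maximum must consequently satisfy $\delta\to0$ and $N^{1/2}\delta\to\infty$, the range in which $C_V\to C_0$. Since $\Phi''$ is now bounded away from zero, we have $s\asymp N^{-1/2}$, $\Psi\asymp\xi^2$ and $\Psi=\xi^2/2+O(N^{-1/2}|\xi|^3)$. Up to errors $O(N^{-1/2})$, the moments of $\xi$ are those of the density proportional to $(1+\rho\xi)^{1/2}e^{-\xi^2/2}$ on $\xi>-1/\rho$. This density has mean $\rho/2+O(\rho^3)$ and second moment $1-\rho^2/4+O(\rho^3)$. Hence
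\[
C_V=C_\infty\Big(1-\frac{\rho^2}{2}+O(\rho^3+N^{-1/2})\Big),\qquad \rho^2\sim\frac{2a}{N\delta^2}.
\]
Because $\delta+1/(N\delta^2)\ge N^{-1/3}$, the error terms are negligible, and
\begin{equation}
1-\frac{C_V}{C_0}\sim b\,\delta+\frac{a}{N\delta^2}.
\end{equation}
The right-hand side is minimal at $\delta=(2a/bN)^{1/3}$. Together with $T_C-T\sim\sigma^4\delta$ and $\chi\sim\frac23\beta_CNU_*\sim2N\delta/|\epsilon|$, this proves the first row of Table~\ref{tab}.

We can now interpret the spin-$1$ regressions of~\cite{MR2}. The exponents close to $1$ found there for $\eta\ge2$ are exactly $1$, and this holds for all $\eta>3/2$. At $\eta=1$, the specific-heat exponent is $0$ and there is no logarithmic growth, since $C_V^{\max}\to18/5$. In that case $T_{\max}$ approaches $2/3$ from below at the slow rate $N^{-1/3}$. This is consistent with the lower value $0.6614$ that a linear extrapolation in $1/N$ gave in~\cite{MR2}.

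\section{The antiferromagnetic case}
\label{sec:anti}

For $I=-1$, the function $f=TD+u-hx$ satisfies $f''>0$. There is therefore no phase transition at any $T>0$, for any spin or real $\eta$. The magnetisation is the unique solution of
\begin{equation}
h=T\lambda(M)+\frac{\sinh\eta M}{\eta}.
\end{equation}
In particular, the zero-field susceptibility $\sigma^2/(T+\sigma^2)$ does not depend on the deformation.

The low-temperature scaling reported in~\cite{MR1,MR2} extends to all spins. Take $T=\tau/N$, and let $N\to\infty$ with the parity of $2Nj$ fixed. By~\eqref{mult}, $N^{3/2}n^{-N}d_{N,J}/(2J+1)$ is uniformly bounded. For each fixed $J$, it tends to a positive constant independent of $J$. The Boltzmann factor tends to $e^{-(J+1/2)^2/2\tau}$, and it is at most $e^{-c_N(J+1/2)^2/2\tau}$. Dominated convergence gives
\begin{equation}
NC_V\to\frac{\Var_\tau[J(J+1)]}{4\tau^2},\qquad
\chi\to\frac{\langle J(J+1)\rangle_\tau}{3\tau}.
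\end{equation}
The averages use the weights $(2J+1)^2e^{-J(J+1)/2\tau}$, with $J$ integer or half-integer according to $Nj$. Apart from this parity, the limits depend on neither $j$ nor $\eta$.

\section{Conclusions}
\label{sec:concl}

We have determined the phase diagram of the $q$-deformed KS model for every spin and every real $q=e^{\eta/N}$. In the ferromagnet, the deformation leaves the Curie temperature unchanged up to the tricritical value~\eqref{etac}. Beyond it, the transition is of first order, its temperature is fixed by the single equation~\eqref{x0}, and it persists in a field up to a critical point. The antiferromagnet has no transition at positive temperature.

The bimodal distributions and the change of exponents observed in~\cite{MR2} are consequences of this change of order. The laws of Table~\ref{tab} also indicate how finite-size data should be extrapolated: in $N^{-1/3}$ below the tricritical point, and in $\log(BN)/N$ above it.

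Our analysis uses only the spectrum. The deformed Hamiltonian is not invariant under permutations of the sites, so its local magnetisation and correlations call for a separate study. The response to a field for $|q|=1$ also remains to be classified.

\appendix

\section{Asymptotics of the multiplicity of levels}
\label{app:mult}

Estimates of the type~\eqref{mult} are known~\cite{TZ,CKZ,BFU}. We include a proof because we need a relative error that is uniform down to the smallest $J$. The upper bound follows by optimising $d_{N,J}\le\Omega(N,J)\le e^{N\Lambda(t)-Jt}$ over $t$.

For the asymptotic formula, set $x=x_J$, $t=\lambda(x)$, $\pi_m=e^{tm-\Lambda(t)}$ and $\varphi(\theta)=\sum_m\pi_me^{i\theta(m-x)}$. This is the characteristic function of a centred variable with variance $\Lambda''(t)=1/\lambda'(x)$. Fourier inversion of $\Omega(N,J)-\Omega(N,J+1)$ gives
\[
d_{N,J}=\frac{n^Ne^{-ND(x)}}{\pi}\int_{-\pi}^{\pi}
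\Big(\sinh\frac t2\cos\frac\theta2\,\mathrm{Re}\,\varphi^N-\cosh\frac t2\sin\frac\theta2\,\mathrm{Im}\,\varphi^N\Big)d\theta .
\]
The following estimates are uniform in $0\le t\le\lambda(\bar x)$ and $|\theta|\le\pi$. First, $|\varphi|^2\le1-2\pi_j\pi_{j-1}(1-\cos\theta)$, so $|\varphi|\le e^{-c\theta^2}$ for some $c>0$. Also $\varphi=e^{-\theta^2/2\lambda'}+O(|\theta|^3)$. After decreasing $c$ if necessary, this yields
\[
\varphi^N=e^{-N\theta^2/2\lambda'}+O\big(N|\theta|^3e^{-cN\theta^2}\big).
\]
The first term of the integral is therefore $\sinh(t/2)\,[\sqrt{2\pi\lambda'/N}+O(1/N)]$.

The function $\theta^{-3}\,\mathrm{Im}\,\varphi$ is smooth in $(t,\theta)$ and vanishes at $t=0$. Hence
\[
|\mathrm{Im}\,\varphi^N|\le N|\varphi|^{N-1}|\mathrm{Im}\,\varphi|=O\big(Nt|\theta|^3e^{-cN\theta^2}\big),
\]
and the second term is $O(tN^{-3/2})$. Since $t\le2\sinh(t/2)$, Eq.~\eqref{mult} follows.

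\section{Convexity of the inverse Brillouin function}
\label{app:convex}

Here we prove~\eqref{key}. Let $g=1/\Lambda''(t)$ and $G=g^2$, and let subscripts $t,z,r$ denote derivatives. At $t=\lambda(x)$ we have $d/dx=g\,d/dt$, so
\begin{equation}
\lambda'=g,\qquad \lambda''=g\,g_t,\qquad \frac{\lambda'''}{\lambda'}=\frac12G_{tt}.
\end{equation}
It suffices to show that $G_{ttt}>0$ and $g_t\ge\sigma^2\eta_c^2\,t$ for $t>0$.

\paragraph{A polynomial representation.}
Put $r=2\sinh(t/2)$ and $z=r^2$. Then $\Lambda''=1/z-n^2/(2\cosh nt-2)$. The Chebyshev expansion $\cosh nt={}_2F_1(-n,n;\frac12;-z/4)$ gives $2\cosh nt-2=n^2z(1+zQ(z))$, where
\[
Q(z)=\sum_{k=0}^{n-2}Q_kz^k,\qquad Q_k=\frac{2}{(2k+4)!}\prod_{i=1}^{k+1}(n^2-i^2).
\]
Consequently,
\begin{equation}
g=z+\frac1{Q(z)} .
\end{equation}
For $n=2$, $g=2+2\cosh t$ and $\sigma^2\eta_c^2=2$, so both claims are immediate. From now on $n\ge3$, and we define
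\[
p=\frac{Q'}{Q^2},\qquad w=\frac{zQ'}{Q},\qquad \alpha=\frac{QQ''}{Q'^2},\qquad
p_0=p(0)=\frac25\,\frac{n^2-4}{n^2-1}<\frac25 .
\]

\paragraph{Bounds on $Q$.}
We use a classical argument of Biernacki and Krzy\.z~\cite{BKz}. Let $S=\sum S_kz^k$ be a polynomial with positive coefficients, and suppose that the ratios $\gamma_k=(k+1)S_{k+1}/S_k$ do not increase with $k$. Then $S$ is log-concave for $z>0$. Indeed, $S'/S$ is the mean of $\gamma_k$ under the weights $S_kz^k/S$, and $z(S'/S)'=\Cov(k,\gamma_k)\le0$.

For $Q$, these ratios are
\[
\gamma_k=\frac{n^2-(k+2)^2}{4(k+1)+14+12/(k+1)},\qquad 0\le k\le n-2 .
\]
The denominator equals $30$ at $k=0$ and $28$ at $k=1$, and it increases afterwards. Thus $\frac{15}{14}\gamma_0\ge\gamma_1\ge\gamma_2\ge\cdots$. The ratios of $Q'$ are $\gamma_1,\gamma_2,\dots$, and those of $Q-Q_0/15$ are $\frac{15}{14}\gamma_0,\gamma_1,\dots$. Both polynomials are therefore log-concave. Since $Q-Q_0/15\ge\frac{14}{15}Q$, we obtain
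\begin{equation}
Q'Q'''\le Q''^2,\qquad 0\le\alpha\le\frac{15}{14}.
\label{Qbounds}
\end{equation}

The upper bound on $\alpha$ says that the decreasing function $\phi=Q^{-1/14}$ is convex. Hence $|\phi'(z)|\le|\phi'(0)|$ and $\phi(0)\ge\phi-z\phi'=\phi\,(1+w/14)$. As $p=14\phi^{13}|\phi'|$, it follows that $p\le p_0(1+w/14)^{-13}$. Keeping five terms of the binomial expansion and rounding down,
\begin{equation}
\frac1p\ge2.5+2.3\,w+0.9\,w^2+0.25\,w^3+0.04\,w^4 .
\label{pbound}
\end{equation}
In particular, $wp\le1/5$, because $2.5-2.7w+0.9w^2$ has negative discriminant.

We also get $g_t=2(1-p)\sinh t\ge2(1-p_0)\,t$. Since $2(1-p_0)=\frac{6(n^2+1)}{5(n^2-1)}=\sigma^2\eta_c^2$, the second claim is proved.

\paragraph{The third derivative.}
Differentiating $g$ and using~\eqref{Qbounds}, we find
\[
g_z=1-p>0,\qquad g_{zz}=(2-\alpha)\frac{Q'^2}{Q^3}>0,\qquad
g_{zzz}\ge-(6-6\alpha+\alpha^2)\frac{Q'^3}{Q^4}\ge-3\,\frac{Q'}{Q}\,g_{zz},
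\]
where the last step uses $\alpha^2\le3\alpha$. Thus $G_z,G_{zz}>0$, and so $G_r,G_{rr}>0$ for $r>0$. Furthermore, $zg_{zz}=(2-\alpha)pw$ and $g\,g_{zz}=(2-\alpha)p(w+p)$. Therefore,
\begin{align*}
G_{rrr}&=8r\big(3g_z^2+3g\,g_{zz}+6zg_zg_{zz}+2zg\,g_{zzz}\big)\\
&\ge24r\big[(1-p)^2-(2-\alpha)\,pR\big],\qquad R=2w^2+4wp-3w-p .
\end{align*}
If $R\le0$, the bracket is positive. If $R>0$, then $2w+4p>3$, so $w>0.7$. In that case the bracket divided by $p$ is at least
\begin{align*}
\frac{(1-p)^2}{p}-2R&=\frac1p-2+3p-8wp+6w-4w^2\\
&\ge-1.1+8.3\,w-3.1\,w^2+0.25\,w^3+0.04\,w^4\\
&\ge w\,(6.7-3.1\,w+0.25\,w^2+0.04\,w^3)\\
&\ge w\,(4.54-2.02\,w+0.25\,w^2)>0 .
\end{align*}
The second line uses~\eqref{pbound} and $wp\le1/5$. The third uses $1.6w>1.1$. The fourth uses $w^3-27w+54=(w-3)^2(w+6)\ge0$, and the final quadratic has discriminant $2.02^2-4.54<0$. Hence $G_{rrr}>0$ for all $r>0$.

Finally, the first three derivatives of $r=2\sinh(t/2)$ are positive for $t>0$, so
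\[
G_{ttt}=G_{rrr}\,r_t^3+3G_{rr}\,r_t\,r_{tt}+G_r\,r_{ttt}>0 .
\]
This completes the proof of~\eqref{key}.

\end{document}
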